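\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[mathscr]{euscript}
\usepackage[hmargin=2.4cm,vmargin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem{example}{Example}
\newcommand{\K}{\mathbb K}
\newcommand{\D}{\mathcal D}
\newcommand{\OO}{\mathscr O}
\newcommand{\EE}{\mathscr E}
\newcommand{\X}{\mathfrak X}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fr}{\mathfrak r}
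\newcommand{\fs}{\mathfrak s}
\newcommand{\fz}{\mathfrak z}
\newcommand{\bx}{\mathbf x}
\newcommand{\dd}{\mathrm d}
\newcommand{\Tor}{\operatorname{Tor}}

\title{Which Lie $\infty$-algebras come from singular foliations?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Introduction}

At a fixed point of a group action, or at a zero of a Poisson structure, the
first invariant that one meets is a Lie algebra. Both situations are instances
of \emph{Hermann foliations}: locally finitely generated modules of vector
fields that are closed under the bracket. I.~Androulidakis and G.~Skandalis
attached a Lie algebra to each point of such a foliation \cite{AS}. Ado's
theorem shows that every finite-dimensional Lie algebra arises in this way.

The thesis of S.~Lavau \cite{La}, and his joint work with C.~Laurent-Gengoux
and T.~Strobl \cite{LLS}, showed that this Lie algebra is the first level of a
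larger structure. The generators of the foliation, their relations, the
relations among these, and so on, form a \emph{universal Lie
$\infty$-algebroid}. Its fiber at a point gives a \emph{holonomy Lie
$\infty$-algebra}. The thesis leaves the meaning of the higher levels open.
They have since been computed for special families, such as the symmetries of
a function \cite{LLS} and certain linear actions \cite{Si}. A basic question
remains. Which Lie $\infty$-algebras occur? Do brackets that originate in
ordinary vector fields obey laws other than the higher Jacobi identities?

We answer this question up to an abelian ideal. There is exactly one such law:
the holonomy Lie $\infty$-algebra always admits a Levi decomposition. This
excludes the string Lie $2$-algebra, for instance. Conversely, every
finite-dimensional minimal Lie $\infty$-algebra with a Levi decomposition
occurs, after a semidirect product with a module. The foliation realizing it
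can be taken to be polynomial, to come from a Lie group action, and to be
regular outside a set of arbitrarily large codimension. In particular, every
simply connected real homotopy type with finite-dimensional homotopy appears at
a singular point of a foliation, up to Eilenberg--MacLane factors.

The closest earlier result is the formal Levi theorem for foliations of
D.~Cerveau \cite{Ce}. C.~Laurent-Gengoux and L.~Ryvkin extended it to
neighborhoods of leaves and drew consequences for the ternary bracket
\cite{LGR}. Their lifting of a Levi subalgebra is the first step in our proof
of necessity. Semisimple subalgebras play a similar role in G.~Hochschild's
work on effaceable cohomology classes \cite{Ho}. For modules without brackets,
the flexibility of free resolutions goes back to W.~Bruns \cite{Br}. Our
construction of foliations combines Koszul complexes with the
\v Cech--de~Rham zigzag of A.~Weil \cite{We}.

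Section~\ref{sec:background} recalls the objects involved.
Section~\ref{sec:results} states the theorems and Section~\ref{sec:proofs}
proves them. Section~\ref{sec:geometry} contains consequences and examples.

\section{Higher geometry of singular foliations}\label{sec:background}

\subsection{Lie $\infty$-algebroids}

We work over $\K=\mathbb R$ or $\mathbb C$, with the conventions of \cite{La}.
A Lie $\infty$-algebroid $(E,Q)$ over $M$ is a graded vector bundle
$E=\bigoplus_{i\geq1}E_{-i}$ together with a derivation $Q$ of degree $1$ and
square zero of its algebra of functions $\EE=\Gamma(S(E^*))$. The component
$Q^{(m)}$ that raises the symmetric degree by $m$ is said to have \emph{arity}
$m$. It is dual to a bracket with $m+1$ arguments. Thus $Q^{(0)}$ is dual to a
differential $\dd$, while $Q^{(1)}$ encodes the binary bracket and the anchor
$\rho$. The \emph{linear part} of $(E,Q)$ is the complex
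\begin{equation}\label{eq:linear}
\cdots\xrightarrow{\ \dd\ }E_{-2}\xrightarrow{\ \dd\ }E_{-1}
\xrightarrow{\ \rho\ }TM .
\end{equation}
We speak of a Lie $n$-algebroid if $E_{-i}=0$ for $i>n$. Morphisms are
morphisms of the differential graded (dg) algebras of functions, in the
opposite direction. Isomorphisms need not be linear.

A Lie $\infty$-algebra $\fg$ is a Lie $\infty$-algebroid over a point. It is
\emph{minimal} if $\dd=0$. Then $\fg_{-1}$ is a Lie algebra and each
$\fg_{-i}$ is a module over it. We call $\fg$ \emph{nilpotent} if $\fg_{-1}$
acts nilpotently on all the $\fg_{-i}$. Lie $n$-algebras are always
finite-dimensional.

\subsection{The holonomy Lie $\infty$-algebra}

Let $\D$ be a smooth, real analytic or holomorphic Hermann foliation. A Lie
$\infty$-algebroid is \emph{universal} for $\D$ if the sections of its linear
part form a resolution of $\D$. We use the following results.
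\begin{enumerate}
\item If $\D$ has a resolution by vector bundles near a point, then it has a
universal Lie $\infty$-algebroid there. Such a resolution always exists in the
real analytic and holomorphic cases. A real analytic resolution remains exact
on smooth sections \cite[\S2.1.2]{La}.
\item A Lie $\infty$-algebroid whose anchor takes values in $\D$ admits,
locally, a morphism over the identity of $M$ to any universal one
\cite[\S2.1.2]{La}.
\item Let $L$ be a Lie--Rinehart algebra over a commutative $\K$-algebra
$\OO$. A Lie $\infty$-algebroid over $\OO$ is universal for $L$ if it is a
projective resolution of $L$ whose augmentation preserves anchors and binary
brackets. Any two are related by an $\OO$-multilinear morphism inducing the
identity of $L$ \cite[Section~2]{LGL}.
\end{enumerate}

The brackets of a universal Lie $\infty$-algebroid restrict to
$\ker\rho_x\oplus\bigoplus_{i\geq2}E_{-i}|_x$. We write $\fh(\D,x)$ for the
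minimal model of this Lie $\infty$-algebra and call it the \emph{holonomy Lie
$\infty$-algebra}. It is the isotropy Lie $\infty$-algebra of \cite{LLS}, and
it is well defined up to isomorphism. Its binary bracket gives the holonomy
graded Lie algebra of \cite[\S2.3.2]{La}.

\section{Main definitions and main results}\label{sec:results}

\subsection{Purpose}

We want to describe the possible values of $\fh(\D,x)$. The dimensions of its
components are the Betti numbers of a module, so they are not arbitrary. For
example, if the component of degree $-1$ vanishes, then all components vanish,
by Nakayama's lemma. Constraints of this kind do not involve the brackets. We
remove them by allowing additional generators of the simplest possible sort.

\begin{definition}
Let $\fg$ be a minimal Lie $n$-algebra and let
$\fa=\bigoplus_{i\geq1}\fa_{-i}$ be a finite-dimensional graded
$\fg_{-1}$-module. We denote by $\fg\ltimes\fa$ the space $\fg\oplus\fa$
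equipped with the brackets of $\fg$, the binary bracket $\{e,a\}=e\cdot a$ for
$e\in\fg_{-1}$ and $a\in\fa$, and no other bracket.
\end{definition}

The constraint that does involve the brackets is the following.

\begin{definition}
A minimal Lie $n$-algebra $\fg$ is \emph{in Levi form} if there is a Levi
subalgebra $\fs\subset\fg_{-1}$ such that
\[
\{s,e_2,\dots,e_m\}=0\qquad\text{for all }m\geq3,\ s\in\fs,\ e_i\in\fg .
\]
It \emph{admits a Levi decomposition} if it is isomorphic to one in Levi form.
\end{definition}

This holds whenever $\fg_{-1}$ is solvable, and whenever $\fg$ is a graded Lie
algebra.

\subsection{Main results}

\begin{theorem}\label{thm:levi}
Let $\D$ be a real analytic or holomorphic Hermann foliation, or a smooth one
that has a resolution by vector bundles near $x$. Then $\fh(\D,x)$ is
finite-dimensional and admits a Levi decomposition.
\end{theorem}

The main result is the converse. We write $U^{\rm ss}$ for the direct sum of
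the composition factors of a module $U$.

\begin{theorem}\label{thm:real}
Let $\fg$ be a minimal Lie $n$-algebra admitting a Levi decomposition, and let
$N\geq n$. There is a polynomial Hermann foliation $\D$ on a vector space,
vanishing at the origin, such that
\[
\fh(\D,0)\simeq\fg\ltimes\fa,\qquad
\fa_{-i}=\bigoplus_{j>i}\big(\fg_{-j}^{\rm ss}\big)^{\oplus\binom N{j-i}} .
\]
Moreover:
\begin{enumerate}
\item $\D$ is generated by an action of a connected Lie group by polynomial
automorphisms.
\item $\D$ is regular outside an algebraic set of codimension at least $N$. If
$N>n$, then $\D$ is saturated: it contains every polynomial vector field that
is tangent to its regular leaves.
\item If $\fg$ is nilpotent, then $\fg\ltimes\fa$ is the direct product of
$\fg$ with an abelian Lie $\infty$-algebra, and the group can be taken
unipotent.
\end{enumerate}
\end{theorem}

Together these give the classification.

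\begin{theorem}\label{thm:class}
For a minimal Lie $n$-algebra $\fg$, the following are equivalent:
\begin{enumerate}
\item[(i)] $\fg$ admits a Levi decomposition;
\item[(ii)] for some $\fa$, the Lie $\infty$-algebra $\fg\ltimes\fa$ is the
holonomy Lie $\infty$-algebra of a Hermann foliation;
\item[(iii)] the same holds for a saturated polynomial foliation generated by
a Lie group action.
\end{enumerate}
\end{theorem}

\begin{remark}
We do not determine the smallest possible $\fa$, so we do not list the
holonomy Lie $\infty$-algebras exactly. On the other hand, the construction is
not limited to a point: Theorem~\ref{thm:oid} realizes a class of Lie
$n$-algebroids along invariant subspaces.
\end{remark}

Here is the idea behind Theorem~\ref{thm:real}. We introduce parameters
$t_1,\dots,t_N$ and attach to each coordinate of $\fg$ a tail, which is a
Koszul complex in these parameters running down to degree $0$. The linear part
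then becomes exact away from $t=0$. To keep $Q^2=0$ we need primitives for the
cocycles that define $\fg$. They exist once some $t_i$ is inverted. High powers
of the $t_i$ clear the denominators and make all correction terms vanish at
$t=0$.

\section{Proof of the main results}\label{sec:proofs}

\subsection{Triangular Lie $n$-algebroids}

Fix a reductive Lie algebra $\fl=\fs\oplus\fz$, with $\fs$ semisimple and
$\fz$ central. Let $(s_a)$ and $(z_b)$ be bases of $\fs$ and $\fz$, with dual
bases $(c^a)$ and $(\zeta^b)$ placed in degree $1$. By an $\fl$-module we mean
a finite-dimensional one.

We consider dg algebras $(A,P)$ containing $\Lambda\fz^*$, with $P\zeta^b=0$,
on which $\fs$ acts locally finitely by derivations that commute with $P$ and
kill the $\zeta^b$. For an $\fl$-module $U$, the space $A\otimes U$ has the
differential
\[
D(f\otimes u)=Pf\otimes u+\sum_b\zeta^bf\otimes z_b\cdot u .
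\]
To \emph{adjoin a $U$-valued variable} $\bx=\sum x^\alpha\otimes u_\alpha$ of
degree $j\geq0$ is to adjoin free generators $x^\alpha$ of degree $j$ spanning
a copy of $U^*$, dual to a basis $(u_\alpha)$. Given
$\kappa\in(A\otimes U)^{\fs}$ of degree $j+1$, we extend $P$ by the equation
\begin{equation}\label{eq:ext}
D\bx=\kappa,\qquad\text{that is,}\qquad
Px^\alpha=\sum_b\zeta^b\,(z_b\cdot x^\alpha)+\kappa^\alpha .
\end{equation}
Since $D^2=P^2\otimes\mathrm{id}$, the extension squares to zero exactly when
$D\kappa=0$.

\begin{definition}
A Lie $n$-algebroid over a vector space is \emph{triangular over $\fl$} if its
polynomial functions form the dg algebra
\[
\Lambda\fs^*\otimes A,\qquad Q=Q_\fs+P .
\]
Here $Q_\fs$ is the Chevalley--Eilenberg differential of $\fs$ with
coefficients in $A$, and $(A,P)$ is obtained from $\Lambda\fz^*$ by finitely
many extensions \eqref{eq:ext} with $0\leq j\leq n$.
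\end{definition}

The generators of degree $0$ are the coordinates on the base. For $\fl=0$
these are the finitely generated Sullivan algebras, with generators of degree
$0$ allowed. If $E_0$ is triangular and $\fa$ is a graded $\fl$-module, we
define $E_0\ltimes\fa$ by adjoining an $\fa_{-i}$-valued variable of degree
$i$ with $\kappa=0$, for each $i\geq1$.

\begin{lemma}\label{lem:tri}
A minimal Lie $n$-algebra $\fg$ in Levi form is triangular over a reductive
quotient $\fl$ of $\fg_{-1}$. The modules adjoined in degree $j\geq2$ are the
composition factors of $\fg_{-j}$. If $\fg$ is nilpotent, one can take
$\fl=0$.
\end{lemma}

\begin{proof}
Let $\fr_{-1}$ be the radical of $\fg_{-1}$, and put
$\fr=\fr_{-1}\oplus\bigoplus_{j\geq2}\fg_{-j}$ and $A=S(\fr^*)$. The Levi form
says that $Q=Q_\fs+P$, where $P$ is the derivation of $A$ dual to the brackets
of $\fr$. Sorting $Q^2=0$ by the degree in the $c^a$ shows that $P^2=0$ and
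that $P$ commutes with $\fs$.

The ideal $\fn=[\fg_{-1},\fr_{-1}]$ acts trivially on every simple
finite-dimensional $\fg_{-1}$-module, and $\fl=\fg_{-1}/\fn$ is reductive
\cite[\S\S5--6]{Bo}. Choose composition series of the modules
$\fn^*,\fg_{-2}^*,\dots,\fg_{-n}^*$, and split them $\fs$-equivariantly. Order
the resulting blocks of generators by degree, and then along each series.

Let $x$ belong to a block of degree $j$. By minimality $Px$ is decomposable.
Its terms containing a generator of degree $j$ therefore lie in
$\fr_{-1}^*\cdot\fr_{-j}^*$, and they are dual to the binary bracket. Modulo
polynomials in $\fz^*$ and the earlier blocks, only the action on the
composition factor of $x$ remains. This action factors through $\fz$. Hence
$Px$ has the form \eqref{eq:ext}, and $\kappa$ is invariant because $P$ is.

If $\fg$ is nilpotent, all composition factors are trivial, and the same
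argument applies with $\fn=\fg_{-1}$.
\end{proof}

\subsection{A fundamental lemma on Koszul tails}

Let $(S(V),P)$ be a dg algebra with $V$ finite-dimensional in degrees $\geq0$.
Let $y$ be a complex point of its base, and let $J_y$ be the ideal of
(complexified) functions vanishing at $y$, which contains all functions of
positive degree. We call $J_y/J_y^2$ the \emph{cotangent complex} at $y$. It is
dual to the fiber of \eqref{eq:linear} at $y$.

Put $R=\K[t_1,\dots,t_N]$, in degree $0$, with trivial differential and
trivial action of $\fl$. Let $(t)$ be the ideal generated by the $t_i$.

\begin{lemma}\label{lem:tails}
Let $(A,P)$ be obtained from $\Lambda\fz^*$ by extensions \eqref{eq:ext} with
modules $U_1,\dots,U_r$ in degrees $j_1,\dots,j_r$. There are a graded
$\fl$-module $W$ and an $R$-linear, $\fs$-invariant extension of $P$ to a
differential on $B=A\otimes R\otimes S(W)$ such that:
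\begin{enumerate}
\item[(a)] $Pw\equiv\sum_b\zeta^b(z_b\cdot w)$ modulo $(t)$ for $w\in W$. In
degree $i\geq1$, the module $W$ is dual to
$\bigoplus_{j_p>i}U_p^{\oplus\binom N{j_p-i}}$.
\item[(b)] For every $i$ and every $\fl$-module $U'$, the complex
$B[t_i^{-1}]\otimes U'$ is exact in positive degrees.
\item[(c)] At every complex point where $t\neq0$, the cotangent complex of $B$
is exact in positive degrees.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $r$. For $r=0$, adjoin invariant variables $u_i^b$ of
degree $0$, for $1\leq i\leq N$, with $Pu_i^b=t_i\zeta^b$. Items (a) and (c)
are clear. After inverting $t_i$, put $y^b=u_i^b/t_i$. Then $Py^b=\zeta^b$,
and the remaining variables $u_k^b-t_ky^b$, for $k\neq i$, are closed. So (b)
reduces to the exactness in positive degrees of the polynomial de Rham complex
in the $y^b$, twisted by the commuting operators $z_b$ on $U'$. Complexifying
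and filtering $U'$, we may assume that the $z_b$ are scalars $\lambda_b$. The
complex is then the tensor product of the maps
$\partial/\partial y^b+\lambda_b$ on $\mathbb C[y^b]$, each of which is
surjective. This proves (b).

Now assume that $B$ has been built for $A$. Let $A'$ be the extension of $A$
by a $U$-valued variable $\bx$ of degree $j$, with $D\bx=\kappa$.

\medskip\noindent\emph{Step 1: local primitives.}
Let $C=(B\otimes U)^\fs$, a complex of torsion-free $R$-modules. For a subset
$I=\{i_1<\dots<i_p\}$ of $\{1,\dots,N\}$, write $t_I=\prod_{i\in I}t_i$. For a
family $(\beta_I)$, write
\[
(\delta\beta)_I=\sum_{l=1}^p(-1)^{l-1}\beta_{I\setminus i_l},
\]
so that $\delta^2=0$. By (b) and complete reducibility, $C[t_I^{-1}]$ is exact
in positive degrees when $I\neq\varnothing$.

Put $\beta_\varnothing=\kappa$. For $1\leq|I|\leq j$, choose successively
$\beta_I\in C[t_I^{-1}]$, of degree $j+1-|I|$, such that
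\begin{equation}\label{eq:zigzag}
D\beta_I=(\delta\beta)_I .
\end{equation}
This is possible because the right-hand side has positive degree and is closed.
Indeed, its differential is $D\kappa=0$ if $|I|=1$, and
$(\delta^2\beta)_I=0$ otherwise. Choose an integer $q\geq1$ so large that
\begin{equation}\label{eq:clear}
t_I^q\beta_I\in(t)\,C\qquad\text{for all }1\leq|I|\leq j .
\end{equation}

\medskip\noindent\emph{Step 2: the tail.}
Define $B'$ by adjoining to $B$ a $U$-valued variable $\bx_I$ of degree
$j-|I|$ for every $I$ with $|I|\leq j$, and by setting
\begin{equation}\label{eq:tail}
D\bx_I=\sum_l(-1)^{l-1}t_{i_l}^q\,\bx_{I\setminus i_l}
+(-1)^{|I|}\,t_I^q\beta_I .
\end{equation}
For $I=\varnothing$ this reads $D\bx_\varnothing=\kappa$. We identify
$\bx_\varnothing$ with $\bx$, so that $A'\subset B'$.

Since $B'$ is free over $R$, we may invert all the $t_i$ to check that
$P^2=0$. With $\xi_I=t_I^{-q}\bx_I$, equation \eqref{eq:tail} becomes
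$D\xi_I=(\delta\xi)_I+(-1)^{|I|}\beta_I$. For $I\neq\varnothing$, equation
\eqref{eq:zigzag} then gives
\[
D^2\xi_I=(\delta^2\xi)_I+(-1)^{|I|-1}(\delta\beta)_I+(-1)^{|I|}D\beta_I=0 .
\]
Add to $W$ the components of the $\bx_I$ with $I\neq\varnothing$. Item (a)
follows from \eqref{eq:clear} and \eqref{eq:tail}.

\medskip\noindent\emph{Step 3: exactness.}
Let $K$ be the truncated Koszul complex of $t_1^q,\dots,t_N^q$,
\[
K=\big(\Lambda^jR^N\to\Lambda^{j-1}R^N\to\dots\to R\big),
\]
placed in degrees $0,\dots,j$. Over $R[t_i^{-1}]$ the full Koszul complex is
split exact with free kernels. So $K[t_i^{-1}]$ is the direct sum of a
contractible complex and a free module, of some rank $\nu$, in degree $0$.

At any point, the cotangent complex of $B$ is a subcomplex of that of $B'$, and
the quotient is the fiber of $K\otimes U^*$. This proves (c).

For (b), filter $B'[t_i^{-1}]\otimes U'$ by the polynomial degree in the new
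variables. The differential does not raise this degree. The $k$-th graded piece
is
\[
B[t_i^{-1}]\otimes_R S_R^k(K\otimes U^*)\otimes U' ,
\]
with the differential twisted by the action of $\fz$ on the last two factors.
Symmetric powers preserve homotopy equivalences in characteristic zero. This
piece is therefore homotopy equivalent to $B[t_i^{-1}]\otimes U''$, where $U''$
is the $\fl$-module $S^k((U^*)^{\oplus\nu})\otimes U'$. It is exact in positive
degrees by the induction hypothesis. The filtration is exhaustive and starts at
$k=0$, so (b) holds for $B'$.
\end{proof}

\subsection{The Hermann foliation realizing a Lie $n$-algebroid}

\begin{theorem}\label{thm:oid}
Let $E_0$ be a Lie $n$-algebroid over a vector space $M_0$, triangular over
$\fl$, and let $N\geq n$. There are a vector space $M_1$ and a polynomial
Hermann foliation $\D$ on $M_0\times M_1$, tangent to $M_0\times\{0\}$, with a
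universal Lie $n$-algebroid $E$ such that
\[
E|_{M_0\times\{0\}}=E_0\ltimes\fa
\]
for some graded $\fl$-module $\fa$. The projection of this restriction onto
$E_0$ extends to a morphism $E\to E_0$. Items 1 and 2 of
Theorem~\ref{thm:real} hold, and the group is unipotent if $\fl=0$.
\end{theorem}

\begin{proof}
Let $\Lambda\fs^*\otimes A$ be the functions on $E_0$, and let $B$ be given by
Lemma~\ref{lem:tails}. Let $W'$ be the sum of $m=N+\dim\fs$ copies of the
coadjoint module of $\fs$, placed in degree $0$, with $PW'=0$. Define $E$ by
\[
\EE=\Lambda\fs^*\otimes B\otimes S(W'),\qquad Q=Q_\fs+P .
\]
It is a Lie $n$-algebroid on trivial bundles over $M_0\times M_1$. The
coordinates on $M_1$ are the $t_i$, the elements of $W'$, and the elements of
$W$ of degree $0$. Let $\D$ be the image of its anchor, which is a Hermann
foliation.

\medskip\noindent\emph{The restriction.}
By (a), the ideal of $\EE$ generated by the coordinates of $M_1$ is stable
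under $Q$. The quotient is the algebra of functions on $E_0\ltimes\fa$, where
$\fa$ is dual to the part of $W$ of positive degree. The inclusion
$\Lambda\fs^*\otimes A\subset\EE$ is the morphism $E\to E_0$.

\medskip\noindent\emph{Universality.}
Let $\Sigma$ be the set of complex points at which either $t=0$, or the
component in $W'^*$ is killed by a nonzero element of $\fs_{\mathbb C}$. Each
such element has rank at least $m$ on $W'^*$. The second condition thus has
codimension at least $m-\dim\fs+1$, and $\Sigma$ has codimension at least $N$.

The cotangent complex of $\EE$ contains the subcomplex $W'\to\fs^*$, and the
quotient is the cotangent complex of $B$. Off $\Sigma$, both are exact in
positive degrees, by the definition of $\Sigma$ and by (c). Dually,
\begin{equation}\label{eq:res}
0\to E_{-n}\to\dots\to E_{-1}\to T(M_0\times M_1)
\end{equation}
is exact on every fiber off $\Sigma$. In particular $\D$ is regular there.

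We apply the Buchsbaum--Eisenbud criterion \cite{BE}. It states that a complex
$0\to L_n\to\dots\to L_0$ of finite free modules over a Noetherian ring is
exact if two conditions hold for all $i\geq1$:
\begin{itemize}
\item the ranks of the two maps adjacent to $L_i$ add up to the rank of $L_i$;
\item the largest nonzero minors of $L_i\to L_{i-1}$ generate the unit ideal
or an ideal of depth at least $i$.
\end{itemize}
In \eqref{eq:res} the ranks add up, and the zero sets of these ideals lie in
$\Sigma$, whose codimension is at least $n$. So \eqref{eq:res} is exact on
polynomial sections. By flatness it is exact on analytic germs, and hence also
on smooth ones when $\K=\mathbb R$. Thus $E$ is universal for $\D$.

\medskip\noindent\emph{Saturation.}
Let $\X$ be the module of polynomial vector fields. The module $\X/\D$ has
projective dimension at most $n$. By the Auslander--Buchsbaum formula, its
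associated primes have height at most $n$. If $N>n$, it is free at all primes
of such height, because it is locally free off $\Sigma$. So its only associated
prime is zero. It is therefore torsion-free, which means that $\D$ is
saturated.

\medskip\noindent\emph{The group action.}
Group the coordinates of degree $0$ into blocks $Y_0,Y_1,\dots$ in the order in
which they were adjoined in Lemma~\ref{lem:tails}, with the $t_i$ and $W'$
placed in $Y_0$. Let $e$ be a constant section of $E_{-1}$. By
\eqref{eq:tail},
\[
\rho(e)(Y_p)\subset Y_p+\K[Y_0,\dots,Y_{p-1}] ,
\]
and the component in $Y_p$ is given by the action of $\fl$. Give the blocks
positive weights that increase fast enough. Then no $\rho(e)$ raises the
weighted degree of a polynomial.

The derivations with this property form a finite-dimensional Lie algebra, which
acts locally finitely on polynomials. So the $\rho(e)$ generate the Lie algebra
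of a connected group of polynomial automorphisms. This Lie algebra lies in $\D$
and generates it as a module. If $\fl=0$, the $\rho(e)$ strictly lower the
weighted degree, and the group is unipotent.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:real}]
Put $\fg$ in Levi form. Apply Lemma~\ref{lem:tri}, and then
Theorem~\ref{thm:oid} with $M_0$ a point. The fiber of $E$ at the origin is
$\fg\ltimes\fa$, which is minimal, so it is $\fh(\D,0)$. The formula for $\fa$
is item (a) of Lemma~\ref{lem:tails}. If $\fg$ is nilpotent we take $\fl=0$,
and $\fa$ is a trivial module.
\end{proof}

\subsection{The Levi decomposition of the holonomy Lie $\infty$-algebra}

We prove Theorem~\ref{thm:levi}. The plan is to rebuild the universal Lie
$\infty$-algebroid over formal power series, in such a way that a Levi
subalgebra never enters a higher bracket.

\medskip\noindent\emph{Step 1: passage to formal power series.}
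Near $x$, the foliation is the product of all vector fields on the leaf with a
foliation on a transversal $S$ that vanishes at $x$; see
\cite[Lemma~1.1]{LGR}. The equations of $S$ therefore form a regular sequence
on $\D$, and a resolution of $\D$ stays exact when restricted to $S$. Replacing
the term of degree $-1$ by $\rho^{-1}(TS)$ gives a universal Lie
$\infty$-algebroid of the transverse foliation, with the same holonomy Lie
$\infty$-algebra. We may thus assume that $\D$ vanishes at $x$.

Let $\OO$ be the ring of formal power series at $x$, with maximal ideal $\fm$.
Let $F$ be a universal Lie $\infty$-algebroid of $\D$, and let $\widehat F$ be
its Taylor expansion. We claim that $\widehat F$ is exact in degrees $\leq-2$.
In the analytic cases this is the flatness of completion.

In the smooth case, lift a formal cycle to a section $e$, by Borel's lemma.
Then $\dd e$ is flat at $x$. So $\dd e=\varphi w$, where $w$ is smooth and
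$\varphi$ is a flat function that is positive off $x$
\cite[Lemme~V.2.4]{To}. The section $w$ is a cycle of \eqref{eq:linear}, since
$\varphi w$ is one. Hence $w=\dd e'$ for some $e'$. Now $e-\varphi e'$ is a
cycle, hence a boundary, and it has the same Taylor series as $e$. This proves
the claim.

Consequently $\widehat F$ is universal for the Lie--Rinehart algebra
$L=\widehat F_{-1}/\dd\widehat F_{-2}$. The module $L$ is finitely generated,
and its anchor preserves $\fm$.

\medskip\noindent\emph{Step 2: an equivariant resolution.}
Write the Lie algebra $V_1=L/\fm L$ as $\fs\oplus\fr_{-1}$, with $\fs$ a Levi
subalgebra and $\fr_{-1}$ the radical. We have
$[\fm^pL,\fm^qL]\subset\fm^{p+q}L$. So $L/\fm^{p+1}L\to L/\fm^pL$ is an abelian
extension of finite-dimensional Lie algebras for $p\geq1$. By Whitehead's lemma
and completeness, $\fs$ lifts to a Lie subalgebra of $L$, as in \cite{Ce,LGR}.
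It then acts compatibly on $\OO$ and on $L$.

Let $G$ be a finitely generated $\OO$-module with a compatible action of $\fs$.
It is the inverse limit of the semisimple $\fs$-modules $G/\fm^pG$. Hence
$G\to G/\fm G$ has an equivariant linear section, and there is a functorial
projection $G\to G^\fs$. In particular, taking invariants is exact on such
modules.

Choose such sections for $L$ and for the successive kernels. We obtain an
equivariant minimal free resolution
\[
\cdots\xrightarrow{\ \dd\ }E_{-2}\xrightarrow{\ \dd\ }E_{-1}
\xrightarrow{\ \pi\ }L\to0,\qquad E_{-i}=\OO\otimes V_i ,
\]
in which $\pi$ restricts on $\fs\subset V_1$ to the chosen lift. It has finite
length because $\OO$ is regular.

\medskip\noindent\emph{Step 3: basic vector fields.}
Put $V'=\fr_{-1}\oplus V_2\oplus V_3\oplus\cdots$. The functions on $E$ are
$\Lambda\fs^*\otimes\OO\otimes S(V'^*)$. Let $Q_\fs$ be the
Chevalley--Eilenberg differential with coefficients in $\OO\otimes S(V'^*)$.
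For $s\in\fs$, let $\iota_s$ be the contraction and $\mathcal L_s$ the action.
Then
\[
Q_\fs^2=0,\qquad[Q_\fs,\iota_s]=\mathcal L_s,\qquad[Q_\fs,\mathcal L_s]=0 .
\]
Call a vector field \emph{basic} if it commutes with all $\iota_s$ and all
$\mathcal L_s$. By these relations, basic vector fields form a graded Lie
algebra that is stable under $[Q_\fs,\cdot\,]$. The vector field $Q^{(0)}$ dual
to $\dd$ is basic.

The basic vector fields of arity $m$ that are \emph{vertical}, meaning
$\OO$-linear, form the space
\[
\mathfrak B^{(m)}=\bigoplus_{i\geq1}\big(S^{m+1}(V'^*)\otimes E_{-i}\big)^\fs .
\]
As in \cite[\S2.2.2]{La}, we call the component with $i=1$ the \emph{root}. On
$\mathfrak B^{(m)}$, the operator $[Q^{(0)},\cdot\,]$ is the total differential
$Q^{(0)}\otimes\mathrm{id}+\mathrm{id}\otimes\dd$. The fundamental lemma of
\cite{La} has the following basic version.

\begin{quote}
A cocycle $Z\in\mathfrak B^{(m)}$ whose root is killed by
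$\mathrm{id}\otimes\pi$ is the coboundary of an element of $\mathfrak B^{(m)}$
with zero root.
\end{quote}

Indeed, the nonzero component of $Z$ with smallest $i$ is killed by
$\mathrm{id}\otimes\dd$ if $i\geq2$, and by $\mathrm{id}\otimes\pi$ if $i=1$.
Since taking invariants is exact, this component equals
$(\mathrm{id}\otimes\dd)Y$ with $Y$ basic. Subtracting $[Q^{(0)},Y]$ from $Z$
raises the smallest $i$. The process ends because the resolution is finite.

\medskip\noindent\emph{Step 4: the brackets.}
Choose an equivariant map $b\colon\Lambda^2\fr_{-1}\to E_{-1}$ with
$\pi b(v,v')=[\pi v,\pi v']$. Give $E_{-1}$ the anchor of $L$ composed with
$\pi$. The map $b$ and the anchor on $\fr_{-1}$ define a basic vector field $X$
of degree $1$ and arity $1$, which kills $V_i^*$ for $i\geq2$. The sum
$Q_\fs+X$ defines a bracket on $E_{-1}$, equal on constant sections to $b$ and
to the action of $\fs$. The map $\pi$ preserves this bracket.

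Suppose that
\[
Q=Q_\fs+Q^{(0)}+X+Y^{(1)}+\dots+Y^{(m-1)},
\]
where $Y^{(k)}\in\mathfrak B^{(k)}$ has degree $1$ and zero root, and that
$Q^2$ has no component of arity less than $m$. This holds for $m=1$.

The vector field $Q^2$ is basic. It is also vertical, because the anchor kills
the image of $\dd$ and preserves the bracket of $E_{-1}$, which the $Y^{(k)}$
do not change. Since $[Q,Q^2]=0$, the component $Z$ of arity $m$ of $Q^2$ is a
cocycle in $\mathfrak B^{(m)}$. Modulo the image of $\dd$ and up to sign, its
root is:
\begin{itemize}
\item the map $(e,f)\mapsto\{e,\dd f\}$ on $E_{-1}\times E_{-2}$, if $m=1$;
\item the Jacobiator of $E_{-1}$, if $m=2$;
\item zero, for degree reasons, if $m\geq3$.
\end{itemize}
In each case $\pi$ kills the root. By Step 3, $Z=-[Q^{(0)},Y^{(m)}]$ for some
$Y^{(m)}\in\mathfrak B^{(m)}$ with zero root. Adding $Y^{(m)}$ to $Q$ continues
the induction. Vector fields of degree $2$ have bounded arity, so after
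finitely many steps $Q^2=0$.

We have built a universal Lie $\infty$-algebroid $(E,Q)$ for $L$ such that
$Q-Q_\fs$ is basic. Its reduction modulo $\fm$ is a finite-dimensional minimal
Lie $\infty$-algebra, on which $[Q,\iota_s]=\mathcal L_s$ is a linear vector
field. This means that it is in Levi form.

By \cite{LGL}, there is a morphism $E\to\widehat F$ inducing the identity of
$L$. Its linear part is a homotopy equivalence of free resolutions, so it
remains a quasi-isomorphism modulo $\fm$. Hence $E/\fm E\simeq\fh(\D,x)$, and
Theorem~\ref{thm:levi} is proved.\qed

\subsection{Removing the abelian ideal}

\begin{lemma}\label{lem:retract}
If $\fh=\fg\ltimes\fa$ admits a Levi decomposition, then so does $\fg$.
\end{lemma}

\begin{proof}
Let $C_\fg\subset C_\fh$ be the algebras of functions, and let
$r\colon C_\fh\to C_\fg$ be the restriction. The Lie algebras $\fg_{-1}$ and
$\fh_{-1}$ have the same largest semisimple quotient $\fs$, so both algebras
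contain $\Lambda\fs^*$. Let $H_\fg\subset H_\fh$ be their quotients by the
ideal $(c)$ generated by the $c^a$, with induced differential $P$.

We first reformulate the definition. The algebra $\fg$ admits a Levi
decomposition if and only if there are an action $(\theta_a)$ of $\fs$ on the
dg algebra $H_\fg$ and an algebra morphism $\tau\colon H_\fg\to C_\fg$,
inducing an automorphism of $H_\fg$, such that
\begin{equation}\label{eq:tau}
Q\tau=\tau P+\sum_ac^a\,\tau\theta_a .
\end{equation}
Indeed, a Levi form supplies such data, with $\tau$ a section of the quotient
map. Conversely, such data give an isomorphism
$(\Lambda\fs^*\otimes H_\fg,Q_\fs+P)\to C_\fg$. Choosing an $\fs$-stable space
of generators of $H_\fg$ then gives a Levi form.

Take such data $(\tau,\theta)$ for $\fh$, with $\tau$ a section. A Levi
subalgebra of $\fg_{-1}$ gives a second, linear section $\tau'$, which sends
$H_\fg$ into $C_\fg$. Modulo $(c)^2$, write
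\[
Q\tau'\equiv\tau'P+\sum_ac^a\tau'\theta_a',\qquad
\tau\equiv\tau'+\sum_ac^a\tau'\eta_a .
\]
Here the $\theta_a'$ are derivations of $H_\fh$ of degree $0$ that preserve
$H_\fg$, and the $\eta_a$ are derivations of degree $-1$. Substituting in
\eqref{eq:tau} gives
\begin{equation}\label{eq:homotopic}
\theta_a'=\theta_a+[P,\eta_a] .
\end{equation}

Let $\fb$ be the space of all $[P,\eta]$, with $\eta$ a derivation of $H_\fh$
of degree $-1$. It is an ideal in the finite-dimensional Lie algebra of
derivations of degree $0$ that commute with $P$. By minimality, the linear part
of $[P,\eta]$ is the coadjoint action of an element of the radical of
$\fh_{-1}$, namely the constant part of $\eta$. Derivations with zero linear
part form a nilpotent ideal. Hence $\fb$ is solvable, and $\theta(\fs)$ is a
Levi subalgebra of $\fp=\theta(\fs)+\fb$.

By \eqref{eq:homotopic}, the stabilizer of $H_\fg$ in $\fp$ maps onto
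$\fp/\fb$. So it contains a Levi subalgebra of $\fp$. By Malcev's conjugacy
theorem, there is $u\in\exp(\fb)$ such that the derivations
$\theta_a''=u\theta_au^{-1}$ preserve $H_\fg$. Then $\theta''$ and
$\tau''=r\tau u^{-1}|_{H_\fg}$ satisfy \eqref{eq:tau}.

Finally, the linear part of $u$ preserves the annihilator of the ideal $\fa$,
which is the space of generators of $H_\fg$. So $\tau''$ induces an
automorphism of $H_\fg$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:class}]
Theorem~\ref{thm:real} with $N>n$ shows that (i) implies (iii). Clearly (iii)
implies (ii). Theorem~\ref{thm:levi} and Lemma~\ref{lem:retract} show that (ii)
implies (i).
\end{proof}

\section{The geometry of Hermann foliations through their higher holonomy}
\label{sec:geometry}

\subsection{The ternary bracket}

A minimal Lie $2$-algebra is determined up to isomorphism by a Lie algebra
$\fk$, a module $U$ and a class $\kappa\in H^3(\fk,U)$ \cite{BC}. For a
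foliation, the corresponding class obstructs the existence of a Lie algebroid
of minimal rank inducing it \cite{LLS}. We can now say which classes occur.

\begin{corollary}
The triple $(\fk,U,\kappa)$ occurs in the sense of Theorem~\ref{thm:class} if
and only if $\kappa$ restricts to zero on a Levi subalgebra $\fs$ of $\fk$. In
that case it occurs for a foliation with a resolution of length at most $2$ and
with $\fh(\D,0)_{-2}=U$.
\end{corollary}

\begin{proof}
A Levi decomposition exists exactly when $\kappa$ comes from the relative
cohomology $H^3(\fk,\fs;U)$. Since $H^1(\fs)=H^2(\fs)=0$, the
Hochschild--Serre factorization \cite{HS} reads
\[
H^3(\fk,U)=H^3(\fk,\fs;U)\oplus\big(H^3(\fs)\otimes U^{\fk}\big).
\]
Restriction to $\fs$ kills the first summand and is injective on the second.
Now apply Theorems~\ref{thm:real} and~\ref{thm:class}.
\end{proof}

\begin{example}
Let $\fs$ be simple, with Cartan $3$-cocycle $\gamma$. The string Lie
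$2$-algebra, defined by $Qx=\gamma$, never occurs.

For $n\geq3$, restriction to $\fs$ no longer detects the obstruction. Take
$\fg_{-1}=\fs\oplus\K$, with $\zeta$ the coordinate on $\K$, and
$\fg_{-3}=\K$, with $Qx=\gamma\zeta$. This cocycle vanishes on $\fs$. Its class
is nonzero, however, while $H^4(\fs\oplus\K,\fs)=0$. So this Lie $3$-algebra
has no Levi decomposition, and it does not occur either.
\end{example}

\begin{example}
Let $\fg_{-1}=\K^3$ be abelian and let $\fg_{-2}=\K$, with $Qx=c_1c_2c_3$. For
$N=2$, the construction gives coordinates $t_i,u_i,v_i,w_i$ ($i=1,2$) and $z$
on $\K^9$, with
\begin{gather*}
Qu_i=t_ic_1,\qquad Qv_i=t_ic_2,\qquad Qw_i=t_ic_3,\qquad
Qx_i=t_i^2x-t_iu_ic_2c_3,\\
Qz=t_1^2x_2-t_2^2x_1+t_2(t_1u_2-t_2u_1)v_1c_3 .
\end{gather*}
The foliation is generated by the five vector fields
\begin{gather*}
t_1\partial_{u_1}+t_2\partial_{u_2},\qquad
t_1\partial_{v_1}+t_2\partial_{v_2},\qquad
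t_1^2\partial_z,\qquad t_2^2\partial_z,\\
t_1\partial_{w_1}+t_2\partial_{w_2}+t_2(t_1u_2-t_2u_1)v_1\partial_z .
\end{gather*}
Its holonomy Lie $\infty$-algebra at the origin is $\fg\times\K^2$, with the
factor $\K^2$ in degree $-1$.
\end{example}

\subsection{Homotopy types and the universal foliated cohomology}

The \emph{universal foliated cohomology} of $\D$ is the cohomology of
$(\EE,Q)$ for a universal Lie $\infty$-algebroid \cite[\S2.3.1]{La}. It can be
as complicated as the cohomology of a space, even when all leaves are
contractible.

\begin{corollary}
Let $Y$ be a simply connected space whose total rational homotopy is
finite-dimensional. There is a saturated polynomial foliation $\D$ on a real
vector space, with all leaves diffeomorphic to Euclidean spaces, such that:
\begin{enumerate}
\item the functions on $\fh(\D,0)$ form the real minimal model of the product
of $Y$ with finitely many Eilenberg--MacLane spaces;
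\item the algebra $H^\bullet(Y,\mathbb R)$ is a retract of the universal
foliated cohomology of $\D$.
\end{enumerate}
\end{corollary}

\begin{proof}
The minimal model of $Y$ is the algebra of functions on a nilpotent minimal Lie
$n$-algebra $\fg$ \cite{Su}. Apply Theorem~\ref{thm:real} with $N>n$. The
leaves are orbits of a unipotent group, so they are Euclidean spaces. The
composition $\fg\to E\to\fg$ given by Theorem~\ref{thm:oid} is the identity,
which proves item 2.
\end{proof}

\subsection{What the holonomy Lie $\infty$-algebra does not detect}

One motivation of \cite{La} is the question of Androulidakis and Zambon
\cite{AZ}, whether every Hermann foliation is locally induced by a Lie
algebroid. Combining Theorems~\ref{thm:levi} and~\ref{thm:real} limits what the
fiber at a point can say about it.

\begin{corollary}
For every $(\D,x)$ as in Theorem~\ref{thm:levi}, there is a foliation $\D'$
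generated by a Lie group action such that
$\fh(\D',0)\simeq\fh(\D,x)\ltimes\fa$ for some $\fa$.
\end{corollary}

So consider any property of minimal Lie $n$-algebras that passes from
$\fg\ltimes\fa$ to $\fg$. If it holds for the holonomy of all foliations
induced by Lie algebroids, then it holds for the holonomy of all foliations.

The partition into leaves can also be made as simple as a singular point
allows.

\begin{corollary}
Every minimal Lie $n$-algebra admitting a Levi decomposition is a retract of
the holonomy Lie $\infty$-algebra of a polynomial foliation with only two
leaves, the origin and its complement.
\end{corollary}

\begin{proof}
Let $\D$ be given by Theorem~\ref{thm:real} with $N\geq2$. Let $\fm$ be the
ideal of the origin in the polynomial ring. For $k\geq1$, the module
$\D_k=\D+\fm^k\X$ is involutive, since $\D$ vanishes at the origin. It has the
two required leaves. It suffices to show that $\fh(\D,0)$ is a retract of
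$\fh(\D_k,0)$ for large $k$.

Write $\Tor(G)$ for $\Tor_\bullet(G,\K)$, computed by the Koszul complex of the
coordinates. Let $G$ be finitely generated, with module of Koszul cycles $Z$.
By the Artin--Rees lemma, for large $l$ the cycles with coefficients in
$\fm^lG$ lie in $\fm Z$, and so they are boundaries. Thus
$\Tor(\fm^lG)\to\Tor(G)$ is zero. Apply this to the modules
$\D_k/\D=\fm^k(\X/\D)$. The long exact sequence gives
\begin{equation}\label{eq:limit}
\varinjlim_k\Tor(\D_k)^*\simeq\Tor(\D)^* .
\end{equation}

Let $C_k$ and $C$ be the functions on $\fh(\D_k,0)$ and $\fh(\D,0)$. By
universality there are dg morphisms $C_k\to C_{k+1}$ and
$r_k\colon C_k\to C$, whose linear parts are dual to the natural maps on
$\Tor$. By \eqref{eq:limit}, the algebra $\varinjlim C_k$ is generated by
finitely many elements $x_\alpha$ whose linear parts form a basis of
$\Tor(\D)^*$. Each $Qx_\alpha$ is a polynomial in these elements.

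For large $k$, the $x_\alpha$ lift to $C_k$ and these finitely many equations
hold there. The lifts then generate a dg subalgebra of $C_k$. The morphism
$r_k$ sends them to free generators of $C$, so it maps this subalgebra
isomorphically onto $C$. The inverse is a section of $r_k$, which is the
required retraction.
\end{proof}

\end{document}
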